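\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Appell polynomials and derivatives of $\xi$]{Appell polynomials, the Cauchy distribution, and the zeros of derivatives of Riemann's $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

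\begin{abstract}
The Riemann hypothesis implies that every zero of every derivative of $\xi$ lies on the critical line. Conrey (1983) proved unconditionally that the proportion of zeros of $\xi^{(m)}$ off the line is $O(m^{-2})$. As far as we know, this order has not been improved since.

We prove that the proportion is exponentially small in $m$. All but $O(e^{-cm}T\log T)$ of the zeros of $\xi^{(m)}$ up to height $T$ are simple and on the critical line, uniformly for $m\leq\frac12\log T$. We also prove that, apart from an exponentially small proportion, consecutive zeros are separated by almost exactly the mean spacing. Both results are unconditional.

The proof is a saddle point analysis of $\xi^{(m)}$, which can be viewed as the constant term of an Appell polynomial. By an observation of Campbell, the finite free $R$-transform of this polynomial is given by the logarithmic derivative of $\xi$. We show that the derivative oscillates like a cosine wherever this transform is close to that of a Cauchy distribution, even if non-real zeros are present. We then show that this happens at all but an exponentially small proportion of heights.
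\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
By Rolle's theorem, differentiating a real polynomial cannot increase its number of non-real zeros. One expects more for a function whose zeros are close to the real axis: repeated differentiation should pull them onto the axis and space them evenly. The best known test case is
\[
\Xi(z)=\xi\left(\tfrac12+iz\right),\qquad \xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma\left(\tfrac s2\right)\zeta(s),
\]
whose real zeros correspond to the zeros of $\zeta$ on the critical line. We measure both effects for $\Xi^{(m)}$ at large heights, without assuming the Riemann hypothesis. Specifically:
\begin{enumerate}
\item In Theorem \ref{thm:main}, we show that the proportion of zeros of $\Xi^{(m)}$ which are non-real or multiple is $O(e^{-cm})$. The earlier bounds are of order $m^{-2}$.
\item In Theorem \ref{thm:spacing}, we show that for each $\eps>0$ only an exponentially small proportion of the gaps between zeros differ from the mean gap by a relative error larger than $\eps$.
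\end{enumerate}

Our main tool is the saddle point method, which we phrase in the language of Campbell's work \cite{Campbell} on \emph{Appell polynomials}. He observed that the finite free $R$-transform of the $m$-th Appell polynomial of $f$ is a truncation of $-f'(ms)/f(ms)$. For $f$ in the Laguerre--P\'olya class the untruncated function is the $R$-transform of a freely infinitely divisible law, and the cosine leads to the Cauchy distribution. We consider the same transform for the translates of $\Xi$, which are not known to be in the Laguerre--P\'olya class. Theorem \ref{thm:cauchy} shows that it is enough for the untruncated transform to be close to the Cauchy one away from the real axis.

The rest of the introduction describes the problem and its history, and collects background on Appell polynomials and on the zeros of $\zeta$. The results are stated in Section \ref{sec:main}. Section \ref{sec:further} compares them with earlier work and explains what remains open. The proofs are in Section \ref{sec:proofs}.

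\subsection{Zeros of derivatives on the critical line}
Let $N_m(T)$ count the zeros of $\Xi^{(m)}$ with $0<\Re z\leq T$, with multiplicity, and let $N_m^*(T)$ count those that are real and simple. For fixed $m$ one has $N_m(T)\sim\frac{T}{2\pi}\log T$. Put
\[
\kappa_m^*=\liminf_{T\to\infty}\frac{N_m^*(T)}{N_m(T)},
\]
and define $\kappa_m\geq\kappa_m^*$ in the same way using all real zeros. The Riemann hypothesis gives $\kappa_m=1$ for all $m$, but this is not known for any $m$.

Levinson \cite{Levinson} adapted his method for $\zeta$ to the first derivative of $\xi$. Conrey \cite{Conrey1} treated all derivatives and proved
\begin{equation}\label{eq:conrey}
1-\kappa_m=O(m^{-2}),
\end{equation}
and he considered simple zeros in \cite{Conrey2}. Rezvyakova \cite{Rez1,Rez2} obtained the explicit bound $1-\kappa_m\leq\frac35m^{-2}$, together with a version for simple zeros. The numerical bounds for small $m$ have also been improved, for example in \cite{Conrey3}. These results leave the following question.

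\begin{question}\label{q}
How quickly does $1-\kappa_m$ tend to zero? In particular, does it decay faster than every power of $m$?
\end{question}

Theorem \ref{thm:main} answers the second part affirmatively, with an exponential rate.

A related question concerns spacings. Farmer and Rhoades \cite{FR} studied the tendency of differentiation to even out zeros, and Ki \cite{Ki} proved that rescaled high derivatives of $\Xi$ approach a cosine near the origin. For a fixed derivative at large height, pair correlation has been studied on the Riemann hypothesis by Farmer, Gonek, and Lee \cite{FGL} and by Bian \cite{Bian}. Theorem \ref{thm:spacing} is an unconditional result in this second regime.

\subsection{Notation}
We write $A=O(B)$ or $A\ll B$ if $|A|\leq CB$ for a constant $C$. The constant is absolute unless a subscript says otherwise. An entire function is \emph{real} if it is real on $\R$. We write $D$ for differentiation and $\Log$ for the principal logarithm. The zeros of $\Xi$ are written $\rho=\gamma+ib$ with $\gamma,b\in\R$, and sums over zeros respect multiplicity. Given $T\geq3$ and $m\geq1$, we set
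\begin{equation}\label{eq:params}
L=\log T,\qquad \lambda=\frac L2,\qquad h=\frac m\lambda,\qquad
\|g\|_p=\left(\frac1T\int_T^{2T}|g(t)|^p\,dt\right)^{1/p}.
\end{equation}
To first order, the mean gap between zeros at height $T$ is $\pi/\lambda$.

\subsection{Appell polynomials and the finite free $R$-transform}
Write a monic polynomial of degree $m$ as $Q(D/m)y^m$, where $Q$ is a power series. Its \emph{finite free $R$-transform} \cite{Marcus} is $-Q'(s)/(mQ(s))$ modulo $s^m$. The \emph{Appell polynomials} of a power series $f$ with $f(0)=1$ are $A_{m,f}(y)=f(D)y^m$. Thus $A_{m,f}$ has transform $-f'(ms)/f(ms)$ modulo $s^m$, as noted in \cite[Section 2.1]{Campbell}.

Let $F$ be a real entire function and let $x\in\R$ with $F(x)\neq0$. For $f(z)=F(x+z)/F(x)$ we have $A_{m,f}(0)=F^{(m)}(x)/F(x)$, and the untruncated transform is
\begin{equation}\label{eq:R}
R_{m,x}(s)=-\frac{F'(x+ms)}{F(x+ms)}.
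\end{equation}
The \emph{Laguerre--P\'olya class} consists of the locally uniform limits of real polynomials with only real zeros. If $F$ belongs to it, then \eqref{eq:R} is the $R$-transform of a freely infinitely divisible law, by \cite[Theorem 2.1]{Campbell} and a rescaling. The boundary values at $0$ of the Cauchy transform of that law, when non-real, solve
\begin{equation}\label{eq:K}
R_{m,x}(s)+\frac1s=0.
\end{equation}
For $F(z)=\cos\lambda z$, the function \eqref{eq:R} tends to $\pm i\lambda$ on $\pm\Im s>0$ as $m\to\infty$. This is the $R$-transform of the Cauchy distribution of scale $\lambda$; compare \cite[Theorem 2.4]{Campbell}. These facts give an interpretation of our argument. The proofs use only the logarithmic derivative \eqref{eq:R} and the saddle point equation \eqref{eq:K} and assume no knowledge of free probability.

\subsection{Brief background on the zeros of $\zeta$}
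The function $\Xi$ is real, even, and of order one. Its zeros satisfy $\gamma\neq0$ and $|b|<\frac12$. Put $N=N_0$ and $S(u)=\pi^{-1}\arg\zeta(\frac12+iu)$. Let $E$ be the odd function with
\[
E(u)=N(u)-\frac{u}{2\pi}\log\frac{u}{2\pi e}\qquad(u>0).
\]
The Riemann--von Mangoldt formula \cite[Chapter 9]{Titchmarsh} gives
\begin{equation}\label{eq:RvM}
E(u)\ll\log(|u|+2)\quad(u\in\R),\qquad E(u)=S(u)+\tfrac78+O(1/u)\quad(\text{almost all }u\geq1).
\end{equation}
We use two deeper results. Both are unconditional.

\begin{theorem}[Selberg \cite{Selberg}; see {\cite[Theorem 9.19(C)]{Titchmarsh}}]\label{thm:selberg}
Uniformly for $y\geq0$ and $T\geq3$,
\[
\#\{\rho:0<\gamma\leq T,\ |b|>y\}\ll T^{1-y/4}\log T.
\]
\end{theorem}

\begin{theorem}[Tsang {\cite[Theorem 4]{Tsang}}]\label{thm:tsang}
There is an absolute constant $C$ such that for all large $T$, all integers $k\geq1$, and all $0<v<1$,
\[
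\int_T^{2T}|S(t+v)-S(t)|^{2k}\,dt\leq T(Ck)^k\left(k^k+\log^k(2+v\log T)\right).
\]
\end{theorem}

Tsang proves an asymptotic formula whose error term is uniform in $k$. We have stated only the upper bound that it contains.

Finally, moving each zero of $\Xi$ vertically onto the real axis gives a function in the Laguerre--P\'olya class,
\[
P(z)=\prod_{\gamma>0}\left(1-\frac{z^2}{\gamma^2}\right).
\]
Grouping conjugate zeros in the product $\Xi(z)=\Xi(0)\prod_{\gamma>0}(1-z^2/\rho^2)$, we get
\begin{equation}\label{eq:factor}
\Xi(z)=c_0P(z)B(z),\qquad B(z)=\prod_{b>0}\left(1+\frac{b^2}{(z-\gamma)^2}\right),
\end{equation}
with a constant $c_0>0$. The product $B$ includes both signs of $\gamma$.

\section{Main results}\label{sec:main}

\subsection{Zeros on the critical line}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $T\geq9$ and all integers $1\leq m\leq\frac12\log T$,
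\[
N_m(T)-N_m^*(T)\ll e^{-cm}\,T\log T.
\]
In particular, $1-\kappa_m\leq1-\kappa_m^*\ll e^{-cm}$.
\end{theorem}

Because the bound is uniform, $m$ may grow with $T$. For example, $m\geq(K/c)\log\log T$ gives $O(T(\log T)^{1-K})$ exceptional zeros, and $m$ of order $\log T$ saves a power of $T$.

\subsection{The spacing of the zeros}
Theorem \ref{thm:main} will be deduced from a stronger statement.

\begin{definition}
A zero $x$ of $\Xi^{(m)}$ is \emph{$(\eps,T)$-regular} if it is real and simple, and there are real simple zeros $x_-<x<x_+$ such that no other zero has real part in $[x_-,x_+]$ and
\[
\left|\,|x_\pm-x|\,\frac{\log T}{2\pi}-1\right|\leq\eps.
\]
\end{definition}

\begin{theorem}\label{thm:spacing}
For every $\eps>0$ there is $c(\eps)>0$ with the following property. For $T\geq3$ and $1\leq m\leq\log T$, the number of zeros of $\Xi^{(m)}$ with $T<\Re z\leq2T$ that are not $(\eps,T)$-regular is
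\[
O_\eps\left(e^{-c(\eps)m}\,T\log T\right).
\]
\end{theorem}

So if $m=m(T)\leq\log T$ tends to infinity, however slowly, the empirical distribution of the normalized gaps tends to the point mass at $1$.

\subsection{$R$-transforms close to the Cauchy distribution}
The deterministic part of the argument applies to any real entire function. In the next statement $\lambda$ is an arbitrary positive number.

\begin{theorem}\label{thm:cauchy}
There are absolute constants $\delta_0,C_0>0$ such that the following holds. Let $0<\delta\leq\delta_0$, let $m\geq\delta^{-2}$ be an integer, let $\lambda>0$ and $t\in\R$, and put
\[
h=m/\lambda,\qquad \Omega_t=\{z:|z-t|<4h,\ \Im z>\delta h\}.
\]
Let $F$ be a real entire function such that
\begin{enumerate}
\item[(i)] $F\neq0$ and $|F'/F+i\lambda|\leq\delta\lambda$ on $\Omega_t$;
\item[(ii)] $|F(x+iy)|\leq|F(x+2i\delta h)|$ whenever $|x-t|\leq3h$ and $0\leq y\leq2\delta h$.
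\end{enumerate}
Then for each real $x$ with $|x-t|\leq h$, the equation $wF'(x+w)/F(x+w)=m$ has exactly one solution $w=w(x)$ with $|w-ih|\leq h/2$. Take $\arg w\in(0,\pi)$ and any continuous branch of $\arg F$ on $\Omega_t$, and define
\[
\Phi(x)=m\arg w-\arg F(x+w),\qquad a(x)=m!\sqrt{\frac{2}{\pi m}}\,\frac{|F(x+w)|}{|w|^m}.
\]
Then $\Phi$ is smooth, and
\begin{equation}\label{eq:cos}
|\Phi'(x)-\lambda|\leq\delta\lambda,\qquad\left|\frac{F^{(m)}(x)}{a(x)}-\cos\Phi(x)\right|\leq C_0\delta.
\end{equation}
\end{theorem}

Condition (i) says that \eqref{eq:R} is close to the Cauchy value $i\lambda$. The equation for $w$ is \eqref{eq:K} with $w=ms$. Below height $\delta h$, the zeros of $F$ are constrained only through (ii), and they need not be real.

\begin{remark}\label{rem:example}
The height $h$ is the correct scale. Take $\lambda=1$ and $F(z)=(z^2+b^2)\cos z$ with $b>0$. Then
\[
2F^{(m)}(z)=i^me^{iz}\left((z-im)^2+b^2+m\right)+(-i)^me^{-iz}\left((z+im)^2+b^2+m\right).
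\]
If $b\leq m-1$, the second term is larger in modulus than the first throughout the upper half plane, so all zeros are real. If $b\geq m+1$, then $i^mF^{(m)}(iy)$ is positive for small $y>0$ and negative for large $y$, so there is a non-real zero. A pair of zeros at distance $b/\lambda$ from the axis therefore survives about $b$ differentiations.
\end{remark}

\section{Novelties, related work, and further directions}\label{sec:further}

\subsection{Novelties}
The proofs of \eqref{eq:conrey} bound a mollified mean square. Heuristically, $m$ differentiations act as a shift by $h$ away from the critical line, up to a relative error of typical size $1/m$. A mean square registers this error as $m^{-2}$, although an error that small creates no non-real zeros. Theorem \ref{thm:cauchy} tolerates an error of \emph{fixed} relative size in the $R$-transform. The only losses then come from large deviations of the zeros over about $m$ mean spacings, and these are exponentially rare.

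The splitting \eqref{eq:factor} separates the two sources of deviation. The factor $P$ gives the $R$-transform of an infinitely divisible law, which Theorem \ref{thm:tsang} shows to be usually close to a Cauchy law. The factor $B$ is controlled by Theorem \ref{thm:selberg}.

\subsection{Relationship to earlier work}
The saddle point method for high derivatives is not new. It underlies Berry's account of universal oscillations \cite{Berry}, and Gorin and Kleptsyn \cite{GK} applied it to real rooted polynomials. Here we need a version with fixed tolerance, without real rootedness, and with a phase that can be followed across long intervals. The idea of discarding the heights near zeros that are unusually far from the line is Selberg's \cite{Selberg}.

Finite free probability was applied to derivatives of entire functions in \cite{COR}, and the link between Appell polynomials and free infinite divisibility was developed further by Campbell and Jalowy \cite{CJ}. Real zeros of the Jensen polynomials of $\xi$ are studied in \cite{GORZ,Holland,Ono}. Those results concern polynomials built from the Taylor coefficients at the central point, rather than a fixed derivative at large height.

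\subsection{The size of the exponent}
We do not prove that $\kappa_m=1$ for any $m$. Our constant $c$ is small and we have not optimized it, so we claim no numerical improvement for small $m$.

Remark \ref{rem:example} suggests that a faster than exponential rate would require new information about $\zeta$. Theorem \ref{thm:selberg} allows a proportion of order $e^{-m/2}$ of the zeros to lie at distance about $m/\lambda$ from the line, and in the example such zeros survive about $m$ differentiations. A fixed zero-free half plane, such as the one announced in \cite{OpenAI}, does not exclude them. It would be interesting to find the best $c$ that follows from a given zero-density exponent.

\subsection{Other $L$-functions}
We use only the symmetries and Hadamard product of $\Xi$, together with \eqref{eq:RvM} and Theorems \ref{thm:selberg} and \ref{thm:tsang}. We expect the argument to extend to other $L$-functions for which analogues of these two theorems are available.

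\section{Proofs}\label{sec:proofs}
We start by showing that differentiation hardly changes the total number of zeros. For fixed $m$ this is well known (see \cite{Conrey1}), but we need uniformity in $m$. Fix a continuous branch of $\arg P$ on the upper half plane, and put
\begin{equation}\label{eq:psi}
\psi(x)=-\arg P(x+ih),\qquad\text{so that}\qquad\psi'(x)=-\Im\frac{P'}{P}(x+ih)=\sum_\rho\frac{h}{h^2+(x-\gamma)^2}.
\end{equation}

\begin{lemma}\label{lem:count}
For all $m\geq0$ and $x\in\R$, the function $\Xi^{(m)}$ has $O(m+\log(|x|+2))$ zeros with real part in $[x-1,x+1]$. If $T\geq3$ and $1\leq m\leq L$, then
\[
N_m(2T)-N_m(T)=N(2T)-N(T)+O(L^2)=\frac{\psi(2T)-\psi(T)}{\pi}+O(L^2).
\]
\end{lemma}

\begin{proof}
Each $F_k=\Xi^{(k)}$ is even or odd, has order one, and is not a polynomial. By Hadamard's theorem, $F_k$ has zeros and $F_{k+1}/F_k=\sum_\omega(z-\omega)^{-1}$, where the sum is over its zeros with $\pm\omega$ paired. If these lie in $|\Im z|\leq\frac12$, then $\Im(F_{k+1}/F_k)<0$ for $\Im z>\frac12$. By induction and symmetry, the zeros of every $F_k$ lie in this strip.

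Let $\psi_k(x)=-\arg F_k(x+i)$, chosen continuously. The increment of $\psi_k$ over $[x_1,x_2]$ is the sum of the angles that the segment $[x_1+i,x_2+i]$ subtends at the zeros of $F_k$. Since $F_{k+1}/F_k$ maps the line $\Im z=1$ into the lower half plane, the increments of $\psi_k$ and $\psi_{k+1}$ differ by at most $\pi$. Hence those of $\psi_0$ and $\psi_m$ differ by at most $\pi m$.

By \eqref{eq:RvM}, the increment of $\psi_0$ over $[x-1,x+1]$ is $O(\log(|x|+2))$. Each zero of $F_m$ with real part in this interval contributes $\gg1$ to the increment of $\psi_m$. This proves the first assertion.

Now consider a point with real part $u$ that lies below a horizontal line, at distance at most $2$ from it. Let $\theta$ be the angle subtended at this point by the part of the line above $[T,2T]$. Then
\[
\left|\theta-\pi\mathbf 1_{(T,2T]}(u)\right|\ll\frac1{1+|u-T|}+\frac1{1+|u-2T|},
\]
and $\theta\ll T/u^2$ if $|u|>4T$. Summing over zeros and using the first assertion gives
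\[
\psi_k(2T)-\psi_k(T)=\pi\left(N_k(2T)-N_k(T)\right)+O(L^2)\qquad(k=0,m).
\]
Since $h\leq2$, the same argument applied to $P$ gives $\psi(2T)-\psi(T)=\pi(N(2T)-N(T))+O(L^2)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cauchy}}
After replacing $F(z)$ by $F(z/\lambda)$ we may assume $\lambda=1$ and $h=m$. Put $G=F'/F$. We take $\delta_0$ small enough for the estimates below.

The disc $|w-im|\leq m/2$, translated by $x$, lies in $\Omega_t$. On this disc (i) gives
\[
\left|\frac{m}{G(x+w)}-im\right|\leq\frac{\delta m}{1-\delta}\leq2\delta m.
\]
By Rouch\'e's theorem, $w-m/G(x+w)$ has exactly one zero $w$ in the disc. It is simple, so it depends smoothly on $x$, and $|w-im|\leq2\delta m$. Since $G(x+w)=m/w$, the terms containing $w'$ cancel when we differentiate $\Phi$. Thus $\Phi'(x)=-\Im G(x+w)$, which proves the first part of \eqref{eq:cos}.

Write $w=re^{i\theta_0}$, so that $r=m(1+O(\delta))$ and $\theta_0=\frac\pi2+O(\delta)$. Cauchy's formula and the reality of $F$ give
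\begin{equation}\label{eq:cauchyformula}
F^{(m)}(x)=\frac{m!}{\pi r^m}\Re\int_0^\pi F(x+re^{i\theta})e^{-im\theta}\,d\theta.
\end{equation}
Define $\theta_1\in(0,\frac\pi4)$ by $r\sin\theta_1=2\delta m$. For $\theta_1\leq\theta\leq\pi-\theta_1$ and $u=re^{i\theta}$, the point $x+u$ lies in $\Omega_t$. There the integrand is $e^{\varphi(\theta)}$, where
\begin{gather*}
\varphi(\theta)=\log F(x+u)-im\theta,\\
\varphi'(\theta)=i\left(uG(x+u)-m\right),\qquad\varphi''(\theta)=-uG(x+u)-u^2G'(x+u).
\end{gather*}
In particular $\varphi'(\theta_0)=0$. We divide the semicircle into three parts.

\emph{The central arc $\frac\pi4\leq\theta\leq\frac{3\pi}4$.} The disc of radius $m/2$ about $x+u$ lies in $\Omega_t$, so Cauchy's estimate for $G+i$ gives $|G'(x+u)|\leq2\delta/m$. Hence
\[
\varphi''(\theta)=-me^{i(\theta-\pi/2)}+O(\delta m).
\]
It follows that $\Re\varphi''\leq-m/2$. With $\theta=\theta_0+v/\sqrt m$, Taylor's theorem gives
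\begin{equation}\label{eq:taylor}
\Re\left(\varphi(\theta)-\varphi(\theta_0)\right)\leq-\frac{v^2}4,\qquad
\varphi(\theta)-\varphi(\theta_0)=-\frac{v^2}2+O\left(\delta v^2+\frac{|v|^3}{\sqrt m}\right).
\end{equation}
Using $|e^\alpha-e^\beta|\leq|\alpha-\beta|\max(|e^\alpha|,|e^\beta|)$ and $m^{-1/2}\leq\delta$, we obtain
\begin{equation}\label{eq:central}
\int_{\pi/4}^{3\pi/4}e^{\varphi(\theta)}\,d\theta=e^{\varphi(\theta_0)}\sqrt{\frac{2\pi}m}\,\left(1+O(\delta)\right).
\end{equation}

\emph{The two adjoining arcs.} By (i), $|\Re\varphi'(\theta)-r\cos\theta|\leq\delta r$. So $\Re\varphi$ increases on $[\theta_1,\frac\pi4]$ and decreases on $[\frac{3\pi}4,\pi-\theta_1]$. Since $\frac14(\frac\pi4)^2>\frac18$, the first bound in \eqref{eq:taylor} shows that on these arcs
\begin{equation}\label{eq:flank}
|F(x+u)|\leq e^{-m/8}|F(x+w)|.
\end{equation}

\emph{The two arcs near the real axis.} Let $0\leq\theta\leq\theta_1$; the other arc is treated in the same way. By (ii),
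\[
|F(x+u)|\leq|F(x+r\cos\theta+2i\delta m)|.
\]
The point on the right is joined to $x+re^{i\theta_1}$ by a horizontal segment in $\Omega_t$ of length at most $2\delta m$. Along this segment the derivative of $\log|F|$ is $\Re G$, and $|\Re G|\leq\delta$. By \eqref{eq:flank},
\[
|F(x+u)|\leq e^{2\delta^2m-m/8}|F(x+w)|\leq e^{-m/10}|F(x+w)|.
\]

The contribution from outside the central arc is therefore absorbed by the error term in \eqref{eq:central}. Substituting into \eqref{eq:cauchyformula} gives
\[
F^{(m)}(x)=m!\sqrt{\frac2{\pi m}}\,\Re\left[F(x+w)w^{-m}\left(1+O(\delta)\right)\right],
\]
which is the second part of \eqref{eq:cos}. \qed

\subsection{The $R$-transform of $\Xi$ at a typical height}
We return to the parameters \eqref{eq:params}. Throughout this subsection $\delta>0$ is smaller than a suitable absolute constant, and
\begin{equation}\label{eq:range}
\eta=\delta^4,\qquad m_0(\delta)\leq m\leq L,
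\end{equation}
where $m_0(\delta)\geq\delta^{-2}$ is sufficiently large. In particular $h\leq2$, and $T$ is large in terms of $\delta$. We measure the irregularity of the zeros near $t$ by
\[
X(t)=h\int_\R\frac{|E(t+v)-E(t)|}{(h+|v|)^2}\,dv.
\]

\begin{definition}
A point $t\in[T,2T]$ is \emph{good} if
\begin{equation}\label{eq:good}
X(t)\leq\eta m\qquad\text{and}\qquad b^2\leq\eta^2h\left(h+|\gamma-t|\right)\ \text{ for every zero }\rho=\gamma+ib.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rare}
We have $\|X\|_2\ll m$. Moreover, there is $c_1=c_1(\delta)\in(0,1]$ such that the points of $[T,2T]$ that are not good have measure at most $Te^{-c_1m}$.
\end{lemma}

\begin{proof}
Let $1\leq k\leq m$ be an integer, and put $\Delta(v)=\|E(\cdot+v)-E\|_{2k}$. Apply Theorem \ref{thm:tsang} at the heights $T/2$, $T$ and $2T$, and use \eqref{eq:RvM}. This gives
\[
\Delta(v)\ll k+\sqrt{k\log(2+|v|L)}\qquad(|v|<1),
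\]
and the same bound holds if $[T,2T]$ is translated by at most $T/2$.

For $1\leq|v|\leq T/2$, split the shift into at most $2|v|$ steps of length less than $1$. This gives $\Delta(v)\ll|v|K$ with $K=k+\sqrt{k\log L}$. Also $\Delta(v)\ll L$ by \eqref{eq:RvM}, so $\Delta(v)\ll\sqrt{|v|KL}$. For $|v|>T/2$ we have $\Delta(v)\ll\log|v|$. Since $hL=2m$, Minkowski's inequality yields
\[
\|X\|_{2k}\leq h\int_\R\frac{\Delta(v)}{(h+|v|)^2}\,dv\ll k+\sqrt{k\log m}+m\sqrt{K/L}.
\]
As $k\leq m\leq L$, we have $K/L\leq k/m+\sqrt{(\log m)/m}$. Therefore
\begin{equation}\label{eq:moment}
\|X\|_{2k}\leq C_1\left(\sqrt{km}+m^{3/4}(\log m)^{1/4}\right)
\end{equation}
for an absolute constant $C_1\geq1$. The case $k=1$ proves the first assertion.

Now take $k=\lfloor(\eta/(6C_1))^2m\rfloor$. If $m_0(\delta)$ is large, then $k\geq1$ and the right side of \eqref{eq:moment} is at most $\eta m/3$. By Markov's inequality, the first condition in \eqref{eq:good} fails on a set of measure at most $3^{-2k}T$.

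A zero can violate the second condition only if $|b|>\eta h$ and $|\gamma-t|<b^2/(\eta^2h)$. The last quantity is at most $L/\eta^2\leq T/2$, so $0<\gamma\leq3T$. Since $\eta hL=2\eta m\geq1$, Theorem \ref{thm:selberg} and partial summation give
\[
\sum_{\substack{0<\gamma\leq3T\\|b|>\eta h}}b^2\ll(\eta h)^2\,TL\,e^{-\eta hL/4}.
\]
So the second condition fails on a set of measure $O(hLTe^{-\eta m/2})=O(mTe^{-\eta m/2})$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{prop:good}
For every $t\in[T,2T]$ we have $\psi'(t)\ll\lambda+X(t)/h$. If $t$ is good, then $F=\Xi$ satisfies conditions (i) and (ii) of Theorem \ref{thm:cauchy}. In that case
\begin{equation}\label{eq:branch}
\arg\Xi(z):=\arg P(z)+\sum_{b>0}\Im\Log\left(1+\frac{b^2}{(z-\gamma)^2}\right)
\end{equation}
is a continuous branch of the argument on $\Omega_t$, and with this branch
\begin{equation}\label{eq:phase}
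\Phi(x)=\psi(x)+O(m)\qquad(|x-t|\leq h).
\end{equation}
\end{proposition}

\begin{proof}
For $\Im z>0$ we have
\[
\frac{P'}{P}(z)=\int_0^\infty\frac{2z}{z^2-u^2}\,dN(u),\qquad dN(u)=\frac1{2\pi}\log\frac u{2\pi}\,du+dE(u).
\]
The smooth part contributes $-\frac i2\Log(-iz/2\pi)$, as one checks on the imaginary axis and then continues analytically. In the other part we integrate by parts, and use that $E$ is odd and that $\int_\R(z-u)^{-2}\,du=0$. The result is
\begin{equation}\label{eq:logder}
\frac{P'}{P}(z)=-\frac i2\Log\frac{-iz}{2\pi}-\int_\R\frac{E(u)-E(t)}{(z-u)^2}\,du.
\end{equation}
On $\Omega_t$ the first term is $-i\lambda+O(1)$. Taking $z=t+ih$ proves the bound on $\psi'(t)$.

Now let $t$ be good. Then $X(t)/h\leq\eta\lambda$, so \eqref{eq:psi} gives
\begin{equation}\label{eq:poisson}
\sum_\rho\frac{h}{(h+|\gamma-t|)^2}\leq\psi'(t)\ll\lambda.
\end{equation}
For $z\in\Omega_t$ and $u\in\R$ we have
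\begin{equation}\label{eq:dist}
|z-u|\geq\frac\delta{10}\left(h+|u-t|\right).
\end{equation}
Indeed, if $|u-t|\leq9h$ this follows from $\Im z>\delta h$, and otherwise it follows from $|z-t|<4h$. By \eqref{eq:logder} and \eqref{eq:dist},
\begin{equation}\label{eq:Pclose}
\left|\frac{P'}{P}(z)+i\lambda\right|\ll1+\delta^{-2}\eta\lambda=1+\delta^2\lambda\qquad(z\in\Omega_t).
\end{equation}
By \eqref{eq:good}, \eqref{eq:poisson} and \eqref{eq:dist}, for $z\in\Omega_t$ and every zero $\rho$,
\begin{equation}\label{eq:small}
\frac{|b|}{|z-\gamma|}\leq\frac{10\eta}\delta\leq\frac12,\qquad\text{and}\qquad
\sum_\rho\frac{b^2}{|z-\gamma|^3}\ll\delta^{-3}\eta^2\lambda=\delta^5\lambda.
\end{equation}
So $B$ has no zeros in $\Omega_t$, the branch \eqref{eq:branch} is continuous there, and
\[
\left|\frac{B'}{B}(z)\right|=\left|\sum_{b>0}\frac{2b^2}{(z-\gamma)\left((z-\gamma)^2+b^2\right)}\right|\ll\delta^5\lambda.
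\]
Since $\lambda\geq m/2\geq\delta^{-2}/2$, equations \eqref{eq:factor} and \eqref{eq:Pclose} now give $|\Xi'/\Xi+i\lambda|\ll\delta^2\lambda$. For small $\delta$ this proves (i).

For (ii), put $Y=2\delta h$ and let $|x-t|\leq3h$, so that $x+iY\in\Omega_t$. We compare the factors of the Hadamard product at $x+iy$ and $x+iY$. For a real zero, $|x+iy-\gamma|$ increases with $y\geq0$. For a conjugate pair, with $u=x-\gamma$,
\[
\left|(u+iy)^2+b^2\right|^2=y^4+2y^2(u^2-b^2)+(u^2+b^2)^2.
\]
This is a convex function of $y^2$. Its value at $y=Y$ is at least its value at $y=0$, because $4b^2\leq u^2+Y^2$ by \eqref{eq:small}. So its maximum over $[0,Y]$ is attained at $Y$, which proves (ii).

Finally, $|\Im\Log(1+\omega)|\leq2|\Im\omega|$ for $|\omega|\leq\frac14$, and $|\Im(z-\gamma)^{-2}|\leq8h|z-\gamma|^{-3}$ on $\Omega_t$. By \eqref{eq:small}, the sum in \eqref{eq:branch} is $O(h\lambda)=O(m)$. By \eqref{eq:Pclose}, $\arg P$ changes by $O(h\lambda)=O(m)$ along the segment from $x+ih$ to $x+w(x)$. Since also $m\arg w=O(m)$, we obtain \eqref{eq:phase}.
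\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:spacing}}

\begin{proof}[Proof of Theorem \ref{thm:spacing}]
Choose $\delta$ small in terms of $\eps$, with $C_0\delta<\frac12$. For $m<m_0(\delta)$ the claim follows from Lemma \ref{lem:count} by enlarging the implied constant. We may therefore assume \eqref{eq:range}.

Divide $[T,2T]$ into closed blocks of equal length between $h/2$ and $h$. Call a block good if it contains a good point, and let $\mathcal B$ be the union of the other blocks. By Lemma \ref{lem:rare}, $|\mathcal B|\leq Te^{-c_1m}$. The good blocks form maximal runs $J_1,\dots,J_q$, where
\begin{equation}\label{eq:runs}
q\leq1+\frac{2|\mathcal B|}h,\qquad\text{so}\qquad mq\ll L+TLe^{-c_1m}.
\end{equation}

By Proposition \ref{prop:good}, Theorem \ref{thm:cauchy} applies on each good block. The point $w(x)$ is the unique solution in a disc that does not depend on the chosen good point, and the branch \eqref{eq:branch} does not depend on that point either. So on each run there is a single smooth increasing function $\Phi$ satisfying \eqref{eq:cos} and \eqref{eq:phase}.

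Call an interval $(x',x'']$ a \emph{cell} if $x'$ and $x''$ are consecutive points of one run at which $\Phi\in\pi\Z$. By \eqref{eq:cos}, $\Xi^{(m)}$ has opposite signs at the two ends of a cell. Hence every cell contains a real zero. By \eqref{eq:phase}, the run $J_j$ contains at least $\pi^{-1}\int_{J_j}\psi'-O(m)$ cells. The total number $M$ of cells thus satisfies
\[
M\geq\frac{\psi(2T)-\psi(T)}\pi-\frac1\pi\int_{\mathcal B}\psi'(t)\,dt-O(mq).
\]
By Proposition \ref{prop:good}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:rare},
\[
\int_{\mathcal B}\psi'(t)\,dt\ll\lambda|\mathcal B|+\frac{\sqrt{T|\mathcal B|}\,\|X\|_2}{h}\ll TLe^{-c_1m/2}.
\]
Put $Z=N_m(2T)-N_m(T)$. Lemma \ref{lem:count} and \eqref{eq:runs} now give
\begin{equation}\label{eq:defect}
0\leq Z-M\ll TLe^{-c_1m/2}+L^2\ll TLe^{-c_1m/2},
\end{equation}
where the last step uses $c_1\leq1$ and $m\leq L$.

Call a cell \emph{plain} if exactly one zero of $\Xi^{(m)}$, counted with multiplicity, has its real part in the cell. That zero is then real and simple. At most $Z-M$ cells fail to be plain, since each of them accounts for at least two zeros.

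At the zero in a plain cell, \eqref{eq:cos} gives $|\cos\Phi|\leq C_0\delta$. So $\Phi$ is within $O(\delta)$ of the midpoint of its range on the cell. The values of $\Phi$ at the zeros in two adjacent plain cells therefore differ by $\pi+O(\delta)$. Since $\Phi'=\lambda(1+O(\delta))$, the distance between these zeros is
\[
\frac\pi\lambda\left(1+O(\delta)\right)=\frac{2\pi}{\log T}\left(1+O(\delta)\right).
\]
By the choice of $\delta$, the zero in a plain cell is $(\eps,T)$-regular whenever that cell has a plain neighbour on each side within its run. At least $M-3(Z-M)-2q$ cells have this property. So at most $4(Z-M)+2q$ zeros are not regular. By \eqref{eq:runs} and \eqref{eq:defect}, the theorem holds with $c(\eps)=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:spacing} with $\eps=\frac12$ at each height $T'=2^{-j}T\geq\sqrt T$, $j\geq1$. This is allowed because $T'\geq3$ and $m\leq\frac12\log T\leq\log T'$. Regular zeros are real and simple, so the intervals $(T',2T']$ together contribute $O(e^{-c(1/2)m}T\log T)$ to $N_m(T)-N_m^*(T)$.

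The remaining zeros have real part in $(0,2\sqrt T]$. By Lemma \ref{lem:count} there are $O(\sqrt T\log T)$ of them, and $\sqrt T\leq e^{-m}T$. This proves the first assertion. Summing Lemma \ref{lem:count} over the same intervals gives $N_m(T)\sim\frac T{2\pi}\log T$ for fixed $m$, and the bound on $1-\kappa_m^*$ follows.
\end{proof}

\end{document}
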